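# Bogoliubov spectrum of a trapped spin-orbit coupled condensate at the plane-wave to zero-momentum transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying excitations of a harmonically trapped, quasi-one-dimensional Bose-Einstein condensate with Raman-induced spin-orbit coupling at the boundary between the plane-wave and the zero-momentum phases. In existing treatments the dipole and the breathing frequencies vanish together at this point. We show that the magnetic stability of the zero-momentum state is governed exactly by one scalar Sturm-Liouville operator, so that the transition produces a zero mode in the dipole sector only. For a large cloud of radius $R$, a matched asymptotic expansion gives the whole low-lying spectrum on both sides of the transition. With spin-independent interaction, the critical Raman coupling is $4E_L-7.3E_L/(k_LR)^2$ and the critical breathing frequency is $\omega_B=3.2\,\omega_x/(k_LR)$. If the inter-spin repulsion exceeds the intra-spin one, $\omega_B/\omega_x$ stays finite as $R$ grows. In the opposite case it is exponentially small, and the dipole line near the transition spreads into a continuum whose shape we obtain in closed form.

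## I. INTRODUCTION

A Bose-Einstein condensate (BEC) with Raman-induced spin-orbit (SO) coupling [1] has a stripe, a plane-wave (PW) and a zero-momentum (ZM) phase [2]. The PW-ZM transition is continuous, and the effective mass $m^*$ diverges there. The accompanying softening of the dipole mode and of sound has been observed [3,4].

The theory of this softening in a trap rests on sum rules [5] and on hydrodynamics [6], which replaces the trapping frequency $\omega_x$ by $\omega_x/\sqrt{m^*}$. Chen, Pu, Yu and Zhang [7] solved the Bogoliubov equations numerically in a quasi-1D trap. They reported that the dipole and the breathing frequencies both vanish at the transition, and that several modes share the dipole strength close to it. Later simulations [8] and a recent review [9] follow the same picture. Hydrodynamics, however, has no restoring force at the critical point and cannot give the spectrum there. For a uniform gas the next term in the gradient expansion is known and leads to a Lifshitz theory with quadratic dispersion [10]. For trapped atoms a downward shift of the transition has been found numerically [11].

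The purpose of the present work is to obtain the critical spectrum in the trap analytically. We show which mode vanishes, locate the transition, compute the remaining breathing frequency, and explain the spreading of the dipole strength seen in Ref. [7]. Section III is exact within Gross-Pitaevskii (GP) theory. Section IV is a leading-order matched asymptotic expansion for a large cloud, and the stability property of the cloud edge on which it depends is proved in Appendix A. The numerical coefficients follow from two-sided analytic bounds on the limiting equation.

## II. MODEL

We use the model of Ref. [7] and set $\hbar$ and the atomic mass to one. The single-particle Hamiltonian is

$$H_0=k_x^2/2-k_Lk_x\sigma_z+\Omega\sigma_x/2+V,\qquad V=\omega_x^2x^2/2,$$

and $E_L=k_L^2/2$ is the recoil energy. The intra-spin and inter-spin interaction strengths are $g>0$ and $g_{\uparrow\downarrow}>0$. We define $g_d=(g+g_{\uparrow\downarrow})/2$ and $g_s=(g-g_{\uparrow\downarrow})/2$. A uniform gas of density $n$ has its PW-ZM transition at $\Omega=4E_L-2g_sn$ [2].

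As in spinor hydrodynamics [6], we use the density $n$, the polarization $s$ and two phases,

$$\mathbf\Psi=\sqrt{n/2}\,e^{i\phi}\left(\sqrt{1+s}\,e^{i\theta},\,-\sqrt{1-s}\,e^{-i\theta}\right)^T,$$

but we keep all gradient terms. With $q=k_L-\theta'$, the GP energy is

$$E=\int dx\left\{\frac{n'^2}{8n}+\frac{n^2}{2}(g_d+g_ss^2)+n\left[\frac{s'^2}{8(1-s^2)}+\frac{\phi'^2}{2}-qs\phi'+\frac{q^2-k_L^2}{2}-\frac\Omega2\sqrt{1-s^2}\cos2\theta+V\right]\right\},\tag{1}$$

and the Lagrangian is $-\int n(\dot\phi+s\dot\theta)\,dx-E$.

The ZM state is the stationary state with $s=\phi'=0$, $n$ even and $\theta$ odd. Variation with respect to $\theta$ gives

$$(nq)'=-\Omega n\sin2\theta.\tag{2}$$

A density gradient therefore twists the spin. Hydrodynamics sets $\theta=0$, but at the critical point this twist contributes at leading order.

## III. BOGOLIUBOV SPECTRA

Let $n$, $\theta$ and $q$ now refer to the ZM state. We substitute $\sqrt n\to\sqrt n(1+w)$ and $\theta\to\theta+\tau$, and expand $E-\mu N$ to second order in $w,\tau,\phi,s$. Using the stationary GP equation, including Eq. (2), we obtain $K+L$ with

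$$K=\int dx\,n\left[\tfrac12(\phi'-qs)^2+\tfrac18\,s\,\mathcal Ss\right],\tag{3}$$

$$L=\int dx\,n\left[\tfrac12(w'+2q\tau)^2+\tfrac12\,\tau\,\mathcal S\tau+2n(g_dw^2-g_s\tau^2)\right].\tag{4}$$

Both forms contain the same scalar operator,

$$\mathcal Ss=-\frac{(ns')'}{n}+\mathcal Us,\qquad\mathcal U=2\Omega\cos2\theta-4q^2+4g_sn.\tag{5}$$

With $\delta n=2nw$ and the current $j=n(\phi'-qs)$, the Bogoliubov equations are

$$\begin{aligned}\delta\dot n&=-j',&\dot\phi&=-g_d\,\delta n+\frac{[n(w'+2q\tau)]'}{2n},\\ \dot\tau&=\frac{qj}{n}-\frac14\mathcal Ss,&\dot s&=2qw'-\frac{(n\tau')'}{n}+2\Omega\tau\cos2\theta.\end{aligned}\tag{6}$$

They separate by parity. The dipole sector has $w,\phi$ odd and $s,\tau$ even, and the breathing sector has the opposite parities. We denote the lowest frequencies in these sectors by $\omega_D$ and $\omega_B$, leaving out the global phase mode.

Consider any energetically stable ZM state, $K,L\ge0$, including the marginal one at the transition. Three conclusions follow for any atom number and trap strength.

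(1) *The density has no zero*, so our variables are regular. If $\mathbf\Psi_0(x_0)=0$, the fluctuation equal to $i\mathbf\Psi_0$ for $x>x_0$ and to zero otherwise has vanishing quadratic energy. It then minimizes a nonnegative form and solves the static linearized GP equation. A solution that vanishes on a half-line vanishes everywhere, which forces $\mathbf\Psi_0=0$.

(2) *There is at most one magnetic zero mode, and it lies in the dipole sector.* For any $s$, the choice $\phi'=qs$ removes the first term of Eq. (3). Hence $K\ge0$ is equivalent to $\mathcal S\ge0$, and a continuous transition to a magnetized state can occur only where the lowest eigenvalue of $\mathcal S$ reaches zero. We call this coupling $\Omega_C$. If $s_c$ is a null function of $\mathcal S\ge0$, so is $|s_c|$, and the differential equation then forbids a node. Thus $s_c$ has one sign, is unique up to a factor, and is even.

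(3) *For $g_{\uparrow\downarrow}\ge g$ there is no other zero mode.* All terms of Eq. (4) are then nonnegative, so $L=0$ requires $w=0$, $q\tau=0$ and $\mathcal S\tau=0$. A nonzero $\tau$ would be nodeless, giving $q\equiv0$. This is incompatible with Eq. (2) for $\Omega,k_L\ne0$. Hence $L>0$.

The spectrum in the trap is discrete, and a zero frequency requires a null vector of $K$ or $L$. Therefore

$$\omega_D=0,\qquad\omega_B>0\qquad\text{at }\Omega=\Omega_C,\tag{7}$$

and all higher frequencies are positive. For $g_{\uparrow\downarrow}<g$, Eq. (7) holds provided $L>0$, that is, unless a separate nonmagnetic instability coincides with the transition. We verify this condition for large clouds in the next section.

## IV. CRITICAL REGION

We define the radius $R$ and the central density $n_0$ by $\mu_0\equiv\mu+\Omega/2=\omega_x^2R^2/2=g_dn_0$, and introduce

$$\epsilon=\frac1{k_LR},\qquad\Omega=(4+\alpha\epsilon^2)E_L,\qquad\kappa=4g_sn_0R^2=8\frac{g_s}{g_d}\left(\frac{\mu_0}{\omega_x}\right)^2.\tag{8}$$

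We take $\epsilon\to0$ at fixed $\alpha$, $\kappa$ and $\mu_0/E_L$.

In the bulk, $n=n_0\rho$ to leading order, where $\rho=1-\xi^2$ and $\xi=x/R$. Equation (2) gives $\theta=-n'/(4k_Ln)+O(\epsilon^3)$. Up to terms of order $\epsilon^4$,

$$\mathcal U=2\Omega-4k_L^2+4g_sn+\frac{3n'^2}{2n^2}-\frac{2n''}{n}.$$

Consequently $n\mathcal S=(n_0/R^2)\mathcal M$, with

$$\mathcal M=-\partial_\xi\,\rho\,\partial_\xi+\frac6\rho-2+\alpha\rho+\kappa\rho^2.\tag{9}$$

The term $6/\rho-2$ comes from the spin twist.

In recoil units, the low-lying solutions of Eqs. (6) have $\partial_x\sim\epsilon$, $\partial_t\sim\epsilon^2$, $\phi\sim1$, $s\sim\epsilon$ and $w\sim\epsilon^2$. The equation for $\dot s$ then gives $\tau\sim\epsilon^3$. Thus $\dot\tau\sim\epsilon^5$ is negligible against $\mathcal Ss\sim\epsilon^3$, and the last term in $\dot\phi$ is of order $\epsilon^4$. With relative corrections of order $\epsilon^2$,

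$$s=\phi'/k_L,\qquad j=n\mathcal Ss/4k_L,\qquad\dot\phi=-g_d\,\delta n.$$

Combining these with the continuity equation, we find for $v=\partial_\xi\phi$

$$-\partial_\xi^2(\mathcal Mv)=\lambda v,\qquad\omega=\frac{\omega_x}{k_LR}\sqrt{\frac\lambda8}.\tag{10}$$

This fourth-order equation needs two conditions at each end. We find them by matching to an edge layer, as is done for an ordinary condensate [12]. Here the lower band has the dispersion $k_x^4/8k_L^2$, and balancing it against the trap force gives the layer width $\ell=(8k_L^2\omega_x^2R)^{-1/5}$. Since $k_L\ell\sim\epsilon^{-1/5}$ and $\ell/R\sim\epsilon^{4/5}$, the upper band, the trap curvature and the terms in $\alpha$ and $\kappa$ drop out in the layer. Writing $x=R-\ell z$, and the lower-band amplitude as $(\omega_x^2R\ell/g_d)^{1/2}U(z)$, we have

$$U''''-zU+U^3=0,\tag{11}$$

with $U\to0$ outside the cloud and $U\simeq\sqrt z$ inside.

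The mode frequencies are smaller than the layer energy $\omega_x^2R\ell$ by a factor of order $\epsilon^{6/5}$. The layer is therefore static and carries no current at leading order. This gives the first condition, $\mathcal Mv=0$ at $\xi=\pm1$.

A static phase fluctuation $\delta U=if$ obeys $hf=0$, where $h=\partial_z^4-z+U^2$. Two solutions decay outside the cloud: $U$ itself, which describes a constant phase, and a second solution $\tilde U$. Appendix A shows that

$$(\tilde U/U)'\simeq c_+z^{\nu/2}+c_-z^{-\nu/2},\qquad\nu=\sqrt6,$$

for large $z$, and proves that $h\ge0$ and $c_+\ne0$. The first property excludes a magnetic instability of the layer itself. The second means that on the scale of the cloud the singular power is suppressed by $(\ell/R)^\nu$. The boundary conditions are thus

$$\mathcal Mv\to0,\qquad v=O(\rho^{\nu/2})\qquad(\xi\to\pm1).\tag{12}$$

Equations (10) and (12) are the stationarity conditions of

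$$\lambda=\frac{\langle v,\mathcal Mv\rangle}{\int(\phi-\bar\phi)^2d\xi},\tag{13}$$

where integrals and scalar products are over $(-1,1)$ and $\bar\phi$ is the mean of $\phi$.

We can now check that $L>0$ in this regime. In the layer, $L$ reduces to the positive operator $h+2U^2$. Outside it, the local determinant at wave number $p$ is proportional to $(p^2+4g_dn)(p^2+2\Omega)-4k_L^2p^2$, which is positive because $g_dn\gg|\Omega-4E_L|$.

The transition lies at the value $\alpha_c(\kappa)$ at which $\mathcal M$ acquires a positive null function $v_c$. For $\alpha<\alpha_c$ we must keep the term $n\Omega s^4/16$ of Eq. (1). With $s=\epsilon v$, the static energy becomes

$$\frac{n_0\epsilon^2}{8R}\left[\langle v,\mathcal Mv\rangle+\int\rho v^4d\xi\right].$$

The induced changes of $n$ and $\theta$ contribute at higher order. This functional is strictly convex in $v^2$. Its minimizers are $\pm v_0$, with $v_0>0$ and $(\mathcal M+2\rho v_0^2)v_0=0$. On the PW side, Eqs. (10), (12) and (13) therefore hold with

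$$\mathcal M\to\mathcal M+6\rho v_0^2.\tag{14}$$

This operator is strictly positive, since the nodeless $v_0$ is the ground state of $\mathcal M+2\rho v_0^2$. No mode vanishes on the PW side.

As a check, for $\alpha\to\infty$ at fixed $\kappa$ we have $\mathcal M\simeq\alpha\rho$. Then $\phi$ is a Legendre polynomial of degree $l$, and $\omega^2=\frac12l(l+1)\omega_x^2(\Omega-4E_L)/4E_L$. This is the effective-mass result of Ref. [6] near the transition.

## V. DIPOLE AND BREATHING MODES

First-order perturbation theory in Eq. (13) gives the soft mode on the ZM side,

$$\lambda_D\simeq(\alpha-\alpha_c)\,\frac{\int\rho v_c^2\,d\xi}{\int\phi_c^2\,d\xi},\qquad\phi_c=\int_0^\xi v_c\,d\xi'.\tag{15}$$

On the PW side, Eq. (14) replaces $\alpha-\alpha_c$ by $2(\alpha_c-\alpha)$.

A sudden small displacement $x_0$ of the trap prepares $\delta n\propto\xi$. Expanding it in the dipole-sector modes $\phi_l$ gives

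$$\frac{\langle x(t)\rangle}{x_0}=\sum_lP_l\cos\omega_lt,\qquad P_l=\frac32\,\frac{(\int\xi\phi_l\,d\xi)^2}{\int\phi_l^2\,d\xi}.\tag{16}$$

By linear response, the transition strengths are $|\langle l|x|0\rangle|^2=NP_l\,\omega_l/2\omega_x^2$. That of the soft mode vanishes at $\Omega_C$. The other modes retain a nonzero total weight, because $v_c$ vanishes at the edges and $\phi_c$ is therefore not proportional to $\xi$. Close enough to $\Omega_C$ the largest dipole strength must pass to higher modes, which accounts for the observation in Ref. [7].

The critical breathing frequency depends strongly on $\kappa$. It is useful to set $u=\sqrt\rho\,v$, for which

$$\langle v,\mathcal Mv\rangle=\int d\xi\left[u'^2+\left(\frac5{\rho^2}-\frac2\rho+\alpha+\kappa\rho\right)u^2\right].\tag{17}$$

We discuss three cases. The limits of large $|\kappa|$ are taken after $\epsilon\to0$, so that $|g_s|n_0\ll E_L$.

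**(1) Spin-independent interaction, $\kappa=0$.** Here $\mathcal Mv=0$ is the spheroidal wave equation of order $\sqrt6$. The bounds of Appendix B give

$$7.29<\frac{4E_L-\Omega_C}{E_L}\,(k_LR)^2<7.39,\tag{18}$$

$$3.15<\frac{\omega_B(\Omega_C)}{\omega_x}\,k_LR<3.22.\tag{19}$$

At $\Omega=4E_L$, where the effective-mass theory gives zero for both modes, they give

$$1.41<\frac{\omega_D}{\omega_x}\,k_LR<1.42,\qquad4.05<\frac{\omega_B}{\omega_x}\,k_LR<4.09.\tag{20}$$

The ratio $\omega_B/\omega_D$ is thus $\sqrt3$ far from the transition, about $2.9$ at $4E_L$, and infinite at $\Omega_C$. For example, $\omega_x=0.02E_L$ and $\mu_0=18\omega_x$ give $k_LR=60$, $\Omega_C\approx3.998E_L$ and $\omega_B(\Omega_C)\approx0.053\omega_x$.

**(2) Stronger inter-spin repulsion, $\kappa=-b\to-\infty$.** The magnetization first appears at the center of the trap. At the transition, the operator in Eq. (17) is

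$$-\partial_\xi^2+b\xi^2+\frac5{\rho^2}-\frac2\rho-e_b,$$

where $e_b=b-\alpha_c=\sqrt b+O(1)$ is fixed by the oscillator ground state.

On odd functions, $-\partial_\xi^2+(1-t)b\xi^2\ge3\sqrt{(1-t)b}$. This exceeds $e_b$ for any $t<8/9$ when $b$ is large. In the breathing sector we therefore have $\mathcal M\ge tb\,\xi^2\rho$.

For even $\phi$, the function $y=\int_0^\xi(\bar\phi-\phi)\,d\xi'$ vanishes at $0$ and $1$. Hardy's inequality on this interval gives

$$4\int_0^1y'^2d\xi\ge\int_0^1\frac{y^2\,d\xi}{\xi^2(1-\xi)^2}\ge\int_0^1\frac{y^2\,d\xi}{\xi^2\rho}.$$

Applying the Schwarz inequality to $\int_0^1y'^2=\int_0^1yv$, we obtain $\int\xi^2\rho v^2\ge\frac14\int(\phi-\bar\phi)^2$. Hence $\liminf\lambda_B/b\ge2/9$.

Conversely, $e_b>0$ implies $\mathcal M\le\mathcal M_0+b\xi^2\rho$, where $\mathcal M_0$ is the operator at $\alpha=\kappa=0$. Trial functions $\phi=|\xi|^{-1/2}$, cut off smoothly to a wide logarithmic range of small $|\xi|$, then give $\limsup\lambda_B/b\le1/4$. In this limit

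$$\frac{\sqrt2}{6}\sqrt{\frac{|g_s|n_0}{E_L}}\le\frac{\omega_B(\Omega_C)}{\omega_x}\le\frac14\sqrt{\frac{|g_s|n_0}{E_L}}.\tag{21}$$

The two bounds differ by 6%, and neither contains $R$.

**(3) Weaker inter-spin repulsion, $\kappa\to+\infty$.** This is the regime of a Thomas-Fermi cloud with the ratio $g_{\uparrow\downarrow}=0.7g$ used in Ref. [7], for which $\kappa\approx1.4(\mu_0/\omega_x)^2$. The potential in Eq. (17) has a well of width of order $\kappa^{-1/3}$ at each end, and $|\alpha_c|=O(\kappa^{2/3})$. The magnetization first appears in these wells.

At the center, $v_c$ is reduced by the WKB factor $\exp(-\int_0^1\sqrt{\kappa\rho}\,d\xi)=e^{-\pi\sqrt\kappa/4}$, to leading order in the exponent. Take the trial function $v=v_c\beta$, where $\beta$ is odd and changes from $-1$ to $1$ near the center. The numerator of Eq. (13) is $\int\rho v_c^2\beta'^2$, while the denominator decreases only as a power of $\kappa$. Therefore

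$$0<\lambda_B(\Omega_C)\le\exp\left[-\left(\tfrac\pi2+o(1)\right)\sqrt\kappa\right].\tag{22}$$

The two ends of the cloud become critical almost independently. This explains why the breathing mode can appear to vanish in a numerical spectrum.

The dipole response in this regime has a closed form at $\Omega=4E_L$. There $\langle v,\mathcal Mv\rangle/\kappa$ decreases monotonically to $\int\rho^2v^2$ as $\kappa$ grows. When closed nonnegative quadratic forms decrease to a closable form, their operators converge in the strong resolvent sense [13]. We may therefore evaluate Eq. (16) with the limiting form.

The substitution $\xi=\tanh y$, $\Phi=\phi\,\mathrm{sech}\,y$ turns the limit into the Pöschl-Teller problem

$$\left(-\partial_y^2+1-2\,\mathrm{sech}^2y\right)\Phi=(\lambda/\kappa)\,\Phi.$$

Its only bound state is the global phase mode. The continuum has $\lambda/\kappa=1+p^2$, with eigenfunctions $(-\partial_y+\tanh y)e^{ipy}/\sqrt{2\pi(1+p^2)}$.

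The overlap with $\phi=\xi$ follows from $(\partial_y+\tanh y)(\tanh y\,\mathrm{sech}\,y)=\mathrm{sech}^3y$, whose Fourier transform is $\frac\pi2(1+p^2)\,\mathrm{sech}(\pi p/2)$. We obtain

$$\frac{\langle x(t)\rangle}{x_0}=\frac{3\pi}8\int_0^\infty dp\,\frac{(1+p^2)\cos\left(\omega_*t\sqrt{1+p^2}\right)}{\cosh^2(\pi p/2)},\qquad\omega_*=\frac{\omega_x}2\sqrt{\frac{g_sn_0}{E_L}}.\tag{23}$$

The right-hand side equals one at $t=0$. For $\omega_*t\gg1$ it approaches

$$\frac{3\pi}{16}\sqrt{\frac{2\pi}{\omega_*t}}\,\cos(\omega_*t+\pi/4).$$

The dipole oscillation thus dephases at zero temperature and at arbitrarily small amplitude. At finite $\kappa$ this description lasts until the discreteness of the levels is resolved.

## VI. SPIN DIPOLE AND SPIN BREATHING MODES

The spin dipole operator $x\sigma_z$ acts in the breathing sector, whereas $\sigma_z$ and the spin breathing operator $x^2\sigma_z$ act in the dipole sector. The resulting hybridization of spin and density modes was discussed in Ref. [8]. Minimizing Eq. (3) in a weak field coupled to $x^l\sigma_z$ gives the static polarizabilities of the ZM state,

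$$\chi_l=4\int dx\,n\,x^l\,\mathcal S^{-1}x^l\simeq3NR^{2l+2}\langle\rho\xi^l,\mathcal M^{-1}\rho\xi^l\rangle.\tag{24}$$

The first expression is exact for either sign of $g_s$, and the second holds in the critical region.

Because $s_c$ is even and nodeless, the spin breathing polarizability $\chi_2$ diverges at $\Omega_C$, together with the known divergence of $\chi_0$ [5]. The spin dipole polarizability $\chi_1$ stays finite. For $\kappa=0$, Appendix B gives

$$0.052<\chi_1(\Omega_C)/NR^4<0.057,\tag{25}$$

whereas the local density approximation would make it diverge.

## VII. CONCLUSION

The PW-ZM transition of a trapped quasi-1D condensate has a single magnetic zero mode, the dipole mode. For a large cloud, Eqs. (9), (10), (12) and (14) give the low-lying spectrum throughout the critical region and join the effective-mass theory outside it. The critical ratio $\omega_B/\omega_x$ is independent of the cloud size, inversely proportional to it, or exponentially small, according to whether $g_{\uparrow\downarrow}$ is larger than, equal to, or smaller than $g$.

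All of these results concern small oscillations within mean-field theory. The quoted coefficients are leading terms for $k_LR\to\infty$, and we have not bounded the corrections at finite $k_LR$.

## APPENDIX A: STABILITY OF THE EDGE LAYER

In this Appendix $n=U^2$, $z_\pm=\max(\pm z,0)$ and $\eta=n-z_+$, so that $h=\partial_z^4+z_-+\eta$. The layer profile is a real minimizer of

$$J=A+B+\frac C2,\qquad A=\int U''^2dz,\quad B=\int z_-U^2dz,\quad C=\int\eta^2dz.$$

A minimizer exists by lower semicontinuity, solves Eq. (11), and decays rapidly as $z\to-\infty$. We first bound its density slope, and then use this bound to show that $h$ is positive on functions vanishing at $z=2$.

**Energy bounds.** Take the trial function $\sqrt2(2t^2-t^3)$ with $t=(z+2)/4$ for $|z|\le2$, continued by $0$ on the left and by $\sqrt z$ on the right. It gives

$$J\le\frac{17}{128}+8\left[\int_0^1t^8(2-t)^4dt-\frac{23}{70}+\frac16\right]<0.1964.$$

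Under $U\to\sqrt t\,U(z/t)$, $A$ scales as $t^{-2}$, while $B$ and $C$ scale as $t^3$. The minimizer therefore has $A=3J/5$ and $B+C/2=2J/5$. In particular, $C<0.1572$.

**Density slope.** Equation (11) has the first integral

$$U'U'''-\frac{U''^2}2-\frac{zn}2+\frac{n^2}4=-\frac12\int_{-\infty}^zn\,dz'.$$

Inserting it into $n''''=2UU''''+8U'U'''+6U''^2$ gives

$$\eta''''+2z\eta+4\int_{-\infty}^z\eta\,dz'=F-\delta''(z),\qquad F=10U''^2-4\eta^2-8z_-\eta.\tag{A1}$$

Here $\int|F|\,dz\le10A+4C+8B=46J/5<1.807$.

Fix $z_0\ge2$ and set $c=(z_0/2)^{1/4}\ge1$. The Green function of $\partial_z^4+2z_0$ is $G(t)=e^{-c|t|}(\cos ct+\sin c|t|)/8c^3$. Equation (A1) yields

$$\eta'(z_0)=\int G'(t)F(z_0-t)\,dt+\int(2tG'-4G)\,\eta(z_0-t)\,dt-G'''(z_0).$$

Direct evaluation gives

$$\sup|G'|=\frac{e^{-\pi/4}}{4\sqrt2\,c^2},\qquad\int(2tG'-4G)^2dt=\frac{41}{64c^7},\qquad|G'''(z_0)|=\tfrac12e^{-cz_0}|\cos cz_0|<0.034.$$

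Hence

$$|n'(z_0)-1|<0.146+0.318+0.034<\tfrac12.\tag{A2}$$

The same estimates show that $n'=1+O(z^{-1/2})$ for large $z$. The slope bound also implies $C\ge\frac23|\eta(2)|^3$, so $n(2)>1.38$ and $U$ has no zero for $z\ge2$.

**Inner region.** Let $f$ be real, decay as $z\to-\infty$, vanish for large $z$, and satisfy $f(2)=0$. For $z\ge2$ put $v=(f/U)'$. Using $hU=0$ and integrating by parts,

$$\begin{aligned}\int_2^\infty(f''^2+\eta f^2)\,dz&=\int_2^\infty\left[(2U'v+Uv')^2-2UU''v^2\right]dz\\&=\int_2^\infty\left[nv'^2+\left(4n'-\tfrac{12}5\right)vv'+\frac{3n'^2}{2n}v^2\right]dz+\left(n'-\tfrac65\right)v^2\Big|_{z=2}.\end{aligned}\tag{A3}$$

The last integrand is nonnegative, because $(4n'-12/5)^2<6n'^2$ for $\frac12\le n'\le\frac32$. Since $v(2)^2=f'(2)^2/n(2)$, expression (A3) is at least $-0.51f'(2)^2$.

**Outer region.** Define $Q=\int_{-\infty}^2(f''^2+z_-f^2)\,dz$. Let $r=1+z$ for $z\ge0$ and $r=(1-z)e^{2z}$ for $z\le0$, so that $\int_{-\infty}^0(r^2+r''^2/z_-)\,dz=45/32$. For $0\le z\le2$,

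$$(1+z)f'-f=\int_{-\infty}^z(rf''-r''f)\,dt,\qquad-(2-z)f'-f=\int_z^2(2-t)f''\,dt.$$

We apply the Schwarz inequality to the first identity at $z=2$, and to the combination of the two that eliminates $f'$. This gives

$$f'(2)^2\le1.12\,Q,\qquad f(z)^2\le\gamma(z)\,Q,\qquad\gamma=\frac{(2-z)^2}9\left[\frac{103}{96}+(1+z)^2\right].$$

On $[0,2]$ we have $\gamma\le\gamma(0)<0.93$ and $\int\gamma\,dz<1.03$, so $\int\gamma^2dz<1$. It follows that $\int_0^2\eta f^2dz\ge-\sqrt C\,Q\ge-0.4Q$. For $z<0$, $\eta$ is nonnegative. Adding the two regions,

$$\langle f,hf\rangle\ge(1-0.4-0.51\times1.12)\,Q\ge0.02\,Q.\tag{A4}$$

**Consequences.** Let $Y$ solve $hY=0$, decay outside the cloud, and satisfy $Y=O(z^{1/2})$ and $Y'=O(z^{-1/2})$ inside. Let $\beta$ be a smooth cutoff that falls from 1 to 0 between $z=Z$ and $2Z$. Integration by parts gives

$$\langle Y\beta,hY\beta\rangle=\int\left[(2Y'\beta'+Y\beta'')^2+2Y'(Y\beta'^2)'\right]dz=O(Z^{-2}).\tag{A5}$$

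For any compactly supported $f$, apply Eq. (A4) to $f-f(2)U\beta/U(2)$. The cross term vanishes for large $Z$, so Eq. (A5) with $Y=U$ gives $\langle f,hf\rangle\ge0$. Thus $h\ge0$.

Now choose the second decaying solution so that $\tilde U(2)=0$. The quantity $U\tilde U'''-U'\tilde U''+U''\tilde U'-U'''\tilde U$ is constant and vanishes at $-\infty$. For $v=(\tilde U/U)'$ this reads

$$-(nv')'+\left(\frac{3n'^2}{2n}-2n''\right)v=0.$$

Write it as a first-order system in $\ln z$ for $v$ and $nv'+2(n'-1)v$. The coefficients are constant up to $O(z^{-1/2})$, so there is a basis of solutions behaving as $z^{\pm\sqrt{3/2}}=z^{\pm\nu/2}$.

If $c_+$ were zero, $\tilde U/U$ would be bounded, because $\nu/2>1$. Equation (A5) would then apply to $Y=\tilde U$, and Eq. (A4) would give $Q=0$ and hence $\tilde U=0$. Therefore $c_+\ne0$.

## APPENDIX B: BOUNDS FOR SPIN-INDEPENDENT INTERACTION

For $\kappa=0$ and $\alpha=-a\le0$, we have $\mathcal M=\mathcal M_0-a+a\xi^2$. The eigenfunctions of $\mathcal M_0$ are $\rho^{\nu/2}$ times Gegenbauer polynomials, with eigenvalues $e_l=(\nu+l)(\nu+l+1)-2$. We use the lowest two as trial functions. Their moments follow from $\int\rho^{p+1}d\xi=\frac{2p+2}{2p+3}\int\rho^pd\xi$.

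| | Dipole sector, $l=0$ | Breathing sector, $l=1$ |
|---|---|---|
| $v$ | $\rho^{\nu/2}$ | $\xi\rho^{\nu/2}$ |
| $e_l$ | $4+\nu$ | $6+3\nu$ |
| $e_{l+2}-e_l$ | $4\nu+6$ | $4\nu+10$ |
| $\langle\xi^2\rangle$ | $\frac1{2\nu+3}$ | $\frac3{2\nu+5}$ |
| $\langle\xi^4\rangle$ | $\frac3{(2\nu+3)(2\nu+5)}$ | $\frac{15}{(2\nu+5)(2\nu+7)}$ |
| $T_l=\int v'^2/\int v^2$ | $\frac{\nu(2\nu+1)}{4(\nu-1)}<2.493$ | $\frac{3\nu(2\nu+3)}{4(\nu-1)}<10.012$ |

Let $m_l$ be the lowest eigenvalue of $\mathcal M$ in each sector, and let $\bar m_l=e_l-a+a\langle\xi^2\rangle$ be its trial value. The next eigenvalue in the same sector is at least $e_{l+2}-a$. The variational principle and Temple's inequality [14] give

$$\bar m_l-\frac{a^2\left(\langle\xi^4\rangle-\langle\xi^2\rangle^2\right)}{e_{l+2}-e_l-a\langle\xi^2\rangle}\le m_l\le\bar m_l,\tag{B1}$$

where the lower bound requires a positive denominator.

At the transition $m_0=0$. The upper bound gives $a<7.385$. The lower bound then gives $\bar m_0<0.082$, so $a>7.29$. This is Eq. (18). In this range of $a$, Eq. (B1) gives $m_1>8.09$ and $\bar m_1<8.27$.

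The Poincaré inequality gives $\int v^2\ge\frac{\pi^2}4(l+1)^2\int(\phi-\bar\phi)^2$ in sector $l$. For the trial functions, $\int v^2=-\int(\phi-\bar\phi)v'$ and the Schwarz inequality give $\int(\phi-\bar\phi)^2\ge\int v^2/T_l$. Equation (13) therefore implies

$$\frac{\pi^2}4m_0\le\lambda_D\le T_0\bar m_0,\qquad\pi^2m_1\le\lambda_B\le T_1\bar m_1.\tag{B2}$$

At the transition this gives $79.8<\lambda_B<82.8$, which is Eq. (19). At $a=0$ we have $m_l=\bar m_l=e_l$, which gives Eq. (20).

Finally, for $v=\xi\rho$ one finds $\langle v,v\rangle=16/105$ and $\langle v,\mathcal Mv\rangle=72/35-32a/315$. Equation (25) follows from

$$\frac{\langle v,v\rangle^2}{\langle v,\mathcal Mv\rangle}\le\langle v,\mathcal M^{-1}v\rangle\le\frac{\langle v,v\rangle}{m_1}.$$
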